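# A short proof of a (t+5)-approximation for replica placement on graphs of treewidth t

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aggarwal, Chakaravarthy, Gupta, Sabharwal, Sharma and Thakral gave a polynomial-time $O(t)$-approximation for replica placement with distance constraints and hard capacities on graphs of treewidth $t$. We give a short, self-contained proof. It consists of a standard separator, one greedy rerouting pass, and two counts of the positive coordinates of an extreme point. It improves the ratio from about $448(t+1)$ to $t+5$, and it applies unchanged to directed graphs with arbitrary nonnegative edge lengths.

## 1. Introduction

**The problem.** An instance of *replica placement* consists of a graph $G=(V,E)$ whose vertices are called *servers*, a capacity $W>0$, and a set $A$ of *clients*. Client $a$ is attached to a server $\operatorname{att}(a)$ and has a demand $r(a)\in[0,W]$ and a distance bound $d_{\max}(a)$. Let $d$ denote shortest-path distance, and write $d(a,v)=d(\operatorname{att}(a),v)$. Client $a$ *can access* $v$ if $d(a,v)\le d_{\max}(a)$.

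A solution opens a set of servers. Each client is either assigned entirely to one open server that it can access, or given a *dedicated replica* that serves only that client. The total demand assigned to a server must be at most $W$. The cost, to be minimized, is the number of open servers plus the number of dedicated replicas.

**Previous results.** The problem contains dominating set, and it contains bin packing even when $G$ is a path [1]. Let $\Delta$ denote the maximum degree.

- On rooted trees, Benoit, Larchevêque and Renaud-Goud [4] obtained ratio $O(\Delta)$, and Arora et al. [2] obtained a constant ratio.
- On directed acyclic graphs of treewidth $t$, Arora et al. [3] obtained ratio $O(\Delta+t)$.
- On undirected graphs with unit edge lengths, given with a tree decomposition of width $t$, Aggarwal et al. [1] obtained ratio $O(t)$. Their stated cost bound is $448(t+1)L+24(t+1)+16$, where $L$ is the value of the natural LP relaxation.

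We know of no later improvement or other proof of the last result.

**What is new.** We give a simpler proof of the theorem of [1], in the following stronger form. For a directed graph, distances are measured along directed paths, while tree decompositions and components refer to the underlying undirected graph.

> **Theorem.** Let $G$ be a directed or undirected graph with nonnegative edge lengths. Given a replica placement instance on $G$ and a tree decomposition of width $t$, one can compute a solution of cost at most $(t+5)L\le (t+5)\,\mathrm{OPT}$. The algorithm is deterministic and runs in polynomial time, with a polynomial that does not depend on $t$.

As in [1], the decomposition is part of the input. The directed case also removes the dependence on $\Delta$ from the bound of [3]. The only outside algorithmic result we use is that an optimal vertex of a nonempty bounded rational linear program can be found in polynomial time [7].

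**Sources of the ideas.** From [1] we take the relaxation, the charging of full servers to the total demand, and the plan of cutting the graph into pieces of small LP weight and pulling demand to newly opened servers. Step 1 below is a standard separator argument. Step 3 adapts the idea of Cheung, Goemans and Wong [5] (see also [8]) of rescaling an LP solution and taking an extreme point of a second LP. Step 4 is the counting argument of Lenstra, Shmoys and Tardos [6]. The simplification comes from the nearest-first rerouting in Step 2 and the use of one budget constraint per component in Step 3.

## 2. The relaxation and two facts

Scale the demands so that $W=1$. The symbol $\bot$ stands for "dedicated replica" and is not a server.

A *fractional assignment* $x$ has a variable $x(a,v)\ge0$ for each client $a$ and each $v$ that is either $\bot$ or a server accessible to $a$. We put $x(a,v)=0$ for all other pairs. It must satisfy

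$$
\sum_{v\in V\cup\{\bot\}}x(a,v)=1\quad(a\in A),
\qquad
\ell_x(v):=\sum_{a\in A}r(a)\,x(a,v)\le 1\quad(v\in V).
\tag{1}
$$

Client $a$ *uses* $v$ if $x(a,v)>0$. A server $v$ is *full* if its load $\ell_x(v)$ equals $1$. Let $D(x)=\sum_a x(a,\bot)$. For $y:V\to[0,1]$ and $C\subseteq V$, the *weight* of $C$ is $y(C)=\sum_{v\in C}y(v)$.

The relaxation minimizes $D(x)+y(V)$ over fractional assignments $x$ and vectors $y\in[0,1]^V$ satisfying

$$
x(a,v)\le y(v),\qquad \ell_x(v)\le y(v)\qquad(a\in A,\ v\in V).
\tag{2}
$$

Fix an optimal solution $(x^0,y)$, and let $L$ be its value. Every integral solution is feasible, so $L\le\mathrm{OPT}$. The vector $y$ stays fixed throughout. Later fractional assignments must satisfy (1), but need not satisfy (2).

**Fact A.** *Every fractional assignment has at most $L$ full servers.*

*Proof.* The number of full servers is at most the total demand. By (1), (2) and $r(a)\le1$, the total demand is

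$$
\sum_a r(a)\,x^0(a,\bot)+\sum_{v\in V}\ell_{x^0}(v)\le D(x^0)+y(V)=L.\qquad\square
$$

**Fact B.** *Let a polytope in $\mathbb R^N$ be defined by nonnegativity of all coordinates and some further linear constraints. At a vertex, the number of positive coordinates is at most the number of further constraints that are tight.*

*Proof.* At least $N$ constraints are tight at a vertex. If $p$ coordinates are positive, only $N-p$ of these are nonnegativity constraints. $\square$

## 3. Proof of the theorem

### Step 1. Cut the graph into light components

**Lemma 1.** *One can find $Z\subseteq V$ with $|Z|\le(t+1)L$ such that every component $C$ of $G-Z$ has $y(C)<1$.*

*Proof.* Root the tree decomposition. For a node $i$, let $X_i$ be its bag, and let $V_i$ be the union of the bags in the subtree rooted at $i$. Initially $Z$ is empty and all servers are unmarked.

While the unmarked servers have weight at least $1$, choose a deepest node $i$ such that the unmarked servers in $V_i$ have weight at least $1$. Add $X_i$ to $Z$ and mark all of $V_i$. Each round newly marks weight at least $1$, so $|Z|\le(t+1)y(V)\le(t+1)L$.

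Let $C$ be a component of $G-Z$. If no server of $C$ is ever marked, then $y(C)<1$. Otherwise, consider the first round that marks a server of $C$, and let $i$ be the node chosen in that round. Since $C$ is connected, the nodes whose bags meet $C$ form a subtree. This subtree contains a descendant of $i$, but it does not contain $i$, because $X_i\subseteq Z$. Hence $C\subseteq V_j$ for some child $j$ of $i$. All of $C$ was unmarked at the start of the round, so the choice of $i$ gives $y(C)<1$. $\square$

### Step 2. Reroute the demand that passes through Z

**Lemma 2.** *One can find $S\subseteq V$ with $|S|\le|Z|+L$, and a fractional assignment $x$ with $D(x)=D(x^0)$, such that for every client $a$ and every server $v\notin S$:*

*(i) $x(a,v)\le y(v)$ and $\ell_x(v)\le y(v)$;*

*(ii) if $a$ uses $v$, then $\operatorname{att}(a)$ and $v$ lie in the same component of $G-Z$.*

*Proof.* Start with $x=x^0$ and $S=\emptyset$. Say that a client–server pair $(a,v)$ *crosses* $z$ if

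$$
v\notin S,\qquad x(a,v)>0,\qquad d(a,z)+d(z,v)\le d_{\max}(a).
$$

For each $z\in Z$ in turn, repeat the following while some pair crosses $z$.

> Choose a server $u\notin S$ minimizing $d(z,u)$, and add it to $S$. Go through the pairs $(a,v)$ that still cross $z$, moving the amount $x(a,v)$ to $x(a,u)$. Stop as soon as $u$ is full, possibly partway through a pair.

Every move is to an accessible server, because

$$
d(a,u)\le d(a,z)+d(z,u)\le d(a,z)+d(z,v)\le d_{\max}(a).
$$

Thus $x$ remains a fractional assignment, and $D(x)$ does not change. Each iteration enlarges $S$, so there are at most $|V|$ iterations.

An iteration ends with $u$ full or with no pair crossing $z$. So all servers added for $z$, except possibly the last, become full. They stay full, since nothing is moved away from a server in $S$. Fact A gives $|S|\le|Z|+L$.

Entries $x(a,v)$ with $v\notin S$ never increase. Together with (2), this proves (i). It also shows that no new crossing pair is ever created, so at the end no pair crosses any $z\in Z$. Consequently, if $a$ uses a server $v\notin S$, a shortest path from $\operatorname{att}(a)$ to $v$ contains no vertex of $Z$. This proves (ii). $\square$

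### Step 3. Keep only a few of the other servers

We multiply the assignments to each server outside $S$ by a variable factor, and let $S$ and $\bot$ absorb the difference. One constraint per component will ensure that no client is assigned more than one unit outside $S$. At an extreme point, few factors are nonzero.

**Lemma 3.** *One can find $S'\subseteq V$ and a fractional assignment $x'$ that uses no server outside $S\cup S'$, such that $|S'|+D(x')\le2L$.*

*Proof.* Take $x$ and $S$ from Lemma 2, and let $U$ be the set of servers outside $S$ that some client uses. By (i) and (ii), every $v\in U$ has $y(v)>0$ and lies in a component of $G-Z$. For $s\in\mathbb R_{\ge0}^U$, a component $C$ of $G-Z$, and a client $a$, put

$$
w_C(s)=\sum_{v\in C\cap U}s_v\,y(v),
\qquad
q_a(s)=1-\sum_{v\in U}s_v\,x(a,v).
$$

If $a$ uses no server of $U$, then $q_a(s)=1$. Otherwise, (ii) says that the servers of $U$ used by $a$ all lie in one component $C$, and (i) gives

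$$
q_a(s)\ge 1-w_C(s).
\tag{3}
$$

For the all-ones vector $\mathbf 1$ we have $w_C(\mathbf 1)\le y(C)<1$, so $q_a(\mathbf 1)>0$ for every client. We may therefore define

$$
x^s(a,v)=
\begin{cases}
s_v\,x(a,v), & v\in U,\\[4pt]
\dfrac{q_a(s)}{q_a(\mathbf 1)}\,x(a,v), & v\in S\cup\{\bot\},
\end{cases}
$$

with all other entries zero. Then $x^s$ is an affine function of $s$, and $x^{\mathbf 1}=x$. Consider the linear program

$$
\begin{aligned}
\text{minimize}\quad & D(x^s)+\sum_C w_C(s)\\
\text{subject to}\quad & w_C(s)\le1 &&\text{for each component $C$ of $G-Z$},\\
&\ell_{x^s}(u)\le1 &&\text{for each }u\in S,\\
& s\ge0.
\end{aligned}
$$

For every feasible $s$, the vector $x^s$ is a fractional assignment:

- Its entries are nonnegative, by (3).
- The entries of client $a$ sum to $1-q_a(s)$ over $U$ and to $q_a(s)$ over $S\cup\{\bot\}$, hence to $1$ in total.
- Each $u\in S$ has load at most $1$ by the constraints. Each $v\in U$, say in component $C$, has load $s_v\,\ell_x(v)\le s_v\,y(v)\le w_C(s)\le1$.

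The feasible region is bounded, since $s_v\le1/y(v)$. It contains $\mathbf 1$, whose objective value is at most $D(x^0)+y(V)=L$. Take an optimal vertex $s$, and put $x'=x^s$ and $S'=\{v\in U:s_v>0\}$. Then $x'$ uses no server outside $S\cup S'$.

At most $\sum_Cw_C(s)$ component constraints are tight, since each tight one contributes $1$ to this sum. At most $L$ load constraints are tight, by Fact A. Fact B now gives

$$
|S'|+D(x')\le L+\sum_Cw_C(s)+D(x^s)\le 2L.\qquad\square
$$

### Step 4. Give dedicated replicas to the split clients

Consider the polytope of fractional assignments in which only the variables for $S\cup S'\cup\{\bot\}$ are kept. It contains $x'$. Let $x''$ be a vertex minimizing $D$, so that $D(x'')\le D(x')$.

By Fact A, at most $|A|+L$ of the constraints (1) are tight at $x''$. By Fact B, $x''$ has at most $|A|+L$ positive entries. Every client has at least one positive entry, so at most $L$ clients have more than one. Give each of these clients a dedicated replica.

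Every other client has a single positive entry, equal to $1$. Serve it as that entry prescribes. This takes at most $D(x'')$ further dedicated replicas and respects all capacities and distance bounds. Opening $S\cup S'$, we obtain a feasible solution of cost at most

$$
|S|+\bigl(|S'|+D(x')\bigr)+L\;\le\;(|Z|+L)+2L+L\;\le\;(t+5)L.
$$

**Running time.** The algorithm computes shortest paths, runs the two greedy procedures above, and solves three linear programs of polynomial size. The numbers in Step 2 keep polynomial length. Indeed, the loads $r(a)x(a,v)$ and the residual capacities change only by addition and subtraction of one another, so they retain a common denominator, and entries of clients with zero demand are moved whole. This proves the theorem. $\blacksquare$

## 4. Remarks

**Comparison with the original proof.** The proof in [1] rounds each cluster of partially open servers separately. To do so, it must ensure that each cluster shares clients with at most $t+1$ fully open servers. It arranges this through a de-capacitation phase, a three-colouring with helper vertices, and an analysis of paths between regions of the decomposition. It then merges clusters, separates small and large clients, cancels cycles, and selects a "consort" for each fully open server linked to a cluster.

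Lemma 3 treats all components at once, so it needs no bound on the number of open servers that share clients with a component. The tree decomposition is used only in Lemma 1. Distances are used only in Lemma 2, through shortest paths and the triangle inequality, which is why directions and edge lengths require no extra work.

**A factor linear in $t$ is necessary relative to $L$.** The usual set cover example shows this. Let $t=2k$. Take $2k$ hub servers, and for each $k$-element set $I$ of hubs add a server $v_I$ adjacent exactly to $I$. The graph has treewidth at most $t$. Use unit edge lengths and $W=1$. Attach to each $v_I$ one client with distance bound $1$ and demand $1/\binom{2k}{k}$.

Opening every hub to extent $1/k$ and splitting each client equally among its hubs shows that $L\le2$. In an integral solution, a replica at $v_I$ or at its client serves only that client. Replacing each such replica by a hub of $I$ gives a set of hubs that meets every $k$-element set of hubs, and any such set has at least $k+1$ members. Hence $\mathrm{OPT}/L\ge(t+2)/4$.
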